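\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{property}{Property}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\allowdisplaybreaks[3]

\begin{document}

\title[Hessian quotient equations and the Osgood condition]
{Interior Hessian estimates for Hessian quotient equations under the Osgood condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove interior Hessian estimates for $k$-convex solutions of
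$(\s_k/\s_\ell)^{1/(k-\ell)}(D^2u)=f(x,Du)$, $k-\ell\in\{1,2\}$, in all dimensions.
The positive function $f$ is convex and Lipschitz in the gradient,
and its modulus of continuity $\omega$ in $x$ need only satisfy the Osgood condition
$\int_0^1dt/\omega(t)=\infty$.
For $\ell\geq1$ this condition is also necessary.
For Lipschitz $f$ we obtain an explicit exponential bound.
The proof is a three-point maximum principle, and it extends to a class of Hessian equations.
\end{abstract}

\maketitle
\tableofcontents

Keywords: Hessian quotient equations, interior Hessian estimates, $k$-convexity,
Osgood condition, three-point maximum principle

2020 Mathematics Subject Classification: Primary: 35B45; Secondary: 35B50, 35B65, 35J60.

\section{Introduction}

This paper concerns the Hessian quotient equations with variable right-hand side
\begin{equation}\label{eqn.main}
F(D^2u):=\left(\frac{\s_k(D^2u)}{\s_\ell(D^2u)}\right)^{\frac1{k-\ell}}=f(x,Du),
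\end{equation}
where $2\leq k\leq n$, $0\leq\ell<k$ and $k-\ell\in\{1,2\}$.
As usual, $\s_j$ is the $j$-th elementary symmetric function of the eigenvalues, and $\s_0=1$.

We work in the G\aa rding cone
\[
\Gamma_k:=\{\la\in\R^n:\s_1(\la)>0,\dots,\s_k(\la)>0\},
\]
and use the same symbol for the symmetric matrices with eigenvalues in this cone.
A $C^2$ function $u$ is $k$-convex if $D^2u\in\Gamma_k$ everywhere.

By a \emph{modulus} we mean a function $\omega$ on $[0,\infty)$,
with $\omega(0)=0$ and $\omega>0$ elsewhere, such that
\begin{equation}\label{eqn.modulus}
\omega(t)/t\ \text{is nonincreasing},\qquad \omega(t)/t^{3/4}\ \text{is nondecreasing}.
\end{equation}
It is an \emph{Osgood modulus} if
\begin{equation}\label{eqn.Osgood}
\int_0^1\frac{dt}{\omega(t)}=\infty.
\end{equation}
Examples are $Lt$ and, for small $t$, the functions $t\log\frac1t$ and $t\log\frac1t\log\log\frac1t$.

\begin{theorem}\label{thm.main}
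Let $2\leq k\leq n$, $0\leq\ell<k$ and $k-\ell\in\{1,2\}$.
Let $\omega$ be an Osgood modulus, $K\geq1$ and $N\geq0$.
Assume that $f=f(x,p):B_1\times\overline{B_K}\to[1,\infty)$ is convex in $p$ and satisfies
\[
|f(x,p)-f(x',p')|\leq\omega(|x-x'|)+N|p-p'|.
\]
Then every $k$-convex solution $u\in C^3(B_1)$ of \eqref{eqn.main} with $|Du|\leq K$ satisfies
\begin{equation}\label{eqn.estimate}
|D^2u(0)|\leq C(n,\omega,N,K).
\end{equation}
If $\omega(t)=Lt$, then
\begin{equation}\label{eqn.explicit}
|D^2u(0)|\leq\exp\big(C(n)K(K+L+KN)\big).
\end{equation}

If $f=f(x)\geq1$ has modulus $\omega$ in $B_2$
and $u\in C^3(B_2)$ is a $k$-convex solution there, then no gradient bound is needed:
\begin{equation}\label{eqn.osc}
|D^2u(0)|\leq C\big(n,\omega,\|f\|_{L^\infty(B_2)},\|u\|_{L^\infty(B_2)}\big).
\end{equation}
\end{theorem}

For $\ell\geq1$, the Osgood condition is the exact threshold among the moduli \eqref{eqn.modulus}.

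\begin{theorem}\label{thm.sharp}
Let $1\leq\ell<k\leq n$ and let $\omega$ be a modulus.
Consider the smooth convex solutions of $F(D^2u)=f(x)$ in $B_1$
with $1\leq f\leq C(n)$ and $|f(x)-f(x')|\leq\omega(|x-x'|)$.
\begin{enumerate}[(1)]
\item If \eqref{eqn.Osgood} fails, there is a sequence of such solutions,
bounded in $C^1(B_1)$, whose Hessians at the origin are unbounded.
\item If $\omega(t)=Lt$ with $L\geq1$, and $K\geq C(n)$,
there is such a solution with $|Du|\leq K$ and $|D^2u(0)|\geq\exp(c(n)KL)$, where $c(n)>0$.
\end{enumerate}
\end{theorem}

Since Theorem \ref{thm.main} assumes only $k$-convexity,
it applies to solutions of the Dirichlet problem and yields regularity.

\begin{corollary}\label{cor.regularity}
Let $n,k,\ell,\omega$ be as in Theorem \ref{thm.main}, and let $f=f(x)\geq1$ have modulus $\omega$ in $B_1$.
Then every continuous $k$-convex viscosity solution of $F(D^2u)=f$ in $B_1$ belongs to $C^2(B_1)$.
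If $f$ is Lipschitz, then $u\in W^{3,p}_{\rm loc}(B_1)$ for all $p<\infty$.
\end{corollary}

\begin{remark}
The case $f\equiv1$ of \eqref{eqn.estimate} and \eqref{eqn.osc}
is the theorem of Qiu--Yan \cite{QY26} and Li--Wu \cite[Theorem 1.1]{LW26c}.
In that case \eqref{eqn.explicit} gives the bound $\exp(C(n)K^2)$.
By Theorem \ref{thm.sharp}, the exponent in \eqref{eqn.explicit} has the optimal order
when $\ell\geq1$, $N=0$ and $L\geq K\geq C(n)$.
We do not know whether the term $K^2$ is optimal.
\end{remark}

\begin{remark}
The condition $f\geq1$ is a normalization of $\inf f>0$, since $F$ is homogeneous.
A right-hand side $f(x,u,Du)$ with modulus $\omega$ in each of $x$ and $u$ is also covered,
because $f(x,u(x),p)$ then has modulus $(1+K)\omega$ in $x$.
For $\ell\geq1$, some structural condition in $p$ is necessary \cite{F26}.
Ours is implied by the concavity of $f^{-(k-\ell)}$ in $p$,
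which is assumed for convex solutions in \cite{F26,Liu26}.
For $k-\ell\geq3$ the estimate fails even for smooth $f$; see \cite{P78,U90,Lu25}.
\end{remark}

We briefly recall the earlier work.

For the quadratic Hessian equation, which is the case $\ell=0$,
interior estimates are due to Heinz \cite{H59} in dimension two,
Warren--Yuan \cite{WY09} and Qiu \cite{Q24} in dimension three,
Shankar--Yuan \cite{SY25} in dimension four,
and Li--Wu \cite{LW26b} in all dimensions.
Chen--Zhou--Zhu \cite{CZZ26} then allowed H\"older continuous right-hand sides,
and Hung--Liu--Trudinger \cite{HLT26} Dini continuous ones.
Thus the Osgood condition is not needed when $\ell=0$.

For $\ell\geq1$ and variable $f$, less was known.
Estimates under $k$-convexity alone were obtained in dimensions three and four for particular quotients;
see \cite{Z24,JS26}.
In general dimensions and for $f\in C^2$, convex solutions were treated
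by Lu \cite{Lu25}, Tsai \cite{T26}, Li--Wu \cite{LW26a} and Fung \cite{F26},
and semiconvex solutions by Dong--Zhang \cite{DZ26}.
Ji--Liang \cite{JL26} asked for the minimal regularity of $f$ that gives an interior estimate.
They proved the estimate for semiconvex solutions of $\s_2/\s_1=f$ in terms of the Lipschitz norm of $f$,
and showed that no H\"older exponent below one suffices.
Theorem \ref{thm.main} removes semiconvexity for all these quotients,
and together with Theorem \ref{thm.sharp} it locates the threshold, which lies beyond Lipschitz continuity.
To our knowledge, for general $k$ and $n$ the estimate is new even for smooth nonconstant $f$.

\medskip

Three methods underlie most of the results on quotients.

The first is the integral method \cite{WY09,Lu25,DZ26,JL26}.
It starts from a Jacobi inequality, and in general dimensions
it uses a Legendre transform, which requires semiconvexity.

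The second is the combination of a doubling inequality with compactness \cite{SY25,W26,LW26c}.
It does not produce an explicit constant.

The third is the separation-propagation method \cite{LW26b,QY26},
which builds a cutoff for a Pogorelov estimate from an auxiliary Dirichlet problem.

All three differentiate the equation, which our hypotheses do not permit.
We use instead a maximum principle for a function of three points.
Such functions go back to Korevaar's concavity principle \cite{K83},
and Hung--Liu--Trudinger \cite{HLT26} recently used a three-point maximum principle
to obtain interior estimates for the quadratic Hessian and Monge--Amp\`ere equations
without differentiating them.
We also use the reflection variation familiar from the method of Ishii--Lions \cite{IL90}.

\medskip

Here is an outline of the proof.
For a unit vector $e$ and $y_\pm=x\pm r_\pm e$, we show that
\begin{equation}\label{eqn.outline}
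\frac{u(y_+)-u(x)}{r_+}+\frac{u(y_-)-u(x)}{r_-}\leq\Psi(r,z),
\qquad r=r_++r_-,\quad z=y_++y_--x.
\end{equation}
The derivative $\Psi_r$ is comparable to $\min\{M(z),1/\rho(r)\}$,
where $\rho$ is an Osgood modulus much larger than $\omega$.
The Osgood condition allows $\Psi$ to exceed the trivial bound $2K$ with a finite initial slope $2M(z)$.
Letting $r\to0$ in \eqref{eqn.outline} then bounds the Hessian.

At a first contact point we move $x$ in a direction $\xi$, and $y_\pm$ in the mirror image of $\xi$ across $e^\perp$.
Up to a small error, $D^2u(x)$ then dominates an average of the reflected Hessians at $y_\pm$,
plus a positive multiple of $e\otimes e$.
This rank-one term raises the normalized operator by $c\rho(r)$,
which is more than the oscillation of $f$ allows.

The main difficulty is that $\Psi$ must blow up at $\partial B_1$,
which creates two kinds of error terms.
The mixed terms cancel because $\Psi$ is evaluated at $z$ rather than at $x$.
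The terms quadratic in $DM$ are removed by dilating the three points as they move.
The dilation shears the Hessians at $y_\pm$,
and Lemma \ref{lem.shear} shows that the rank-one gain survives the shear.
That lemma needs no semiconvexity,
because a large negative eigenvalue improves the ellipticity in every direction (Lemma \ref{lem.coefficient}).

\section{Preliminaries}\label{sec.preliminaries}

This section contains the algebraic facts behind the proof and a gradient estimate.
The letters $c,C$ denote positive constants depending only on $n$.
We identify a symmetric matrix $H$ with the bilinear form $H(\cdot,\cdot)$,
write $\|H\|$ for its operator norm, and put $\xi_e:=\xi\cdot e$ and $t^+:=\max\{t,0\}$.
The vector $\la$ with its $i$-th entry removed is $\la|i$.

We use the following standard facts; see \cite{CNS85,Tru95}.
The cone $\Gamma_k$ is convex, and $\la\in\Gamma_k$ implies $\la|i\in\Gamma_{k-1}$.
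On $\Gamma_k$ the operator $F$ is smooth, positive, concave and homogeneous of degree one,
it satisfies $F_i:=\partial F/\partial\la_i>0$, and it tends to zero at $\partial\Gamma_k$.
Consequently,
\begin{equation}\label{eqn.standard}
\sum_iF_i\la_i=F,\qquad \sum_iF_i\geq F(I),\qquad F(H+sI)\geq F(H)+sF(I)\quad(s\geq0).
\end{equation}

Our first lemma sharpens \cite[Lemma 2.2]{W26} and \cite[Lemma 2.1]{QY26}
by keeping track of the negative eigenvalues.

\begin{lemma}\label{lem.coefficient}
Let $k-\ell\in\{1,2\}$, $\la\in\Gamma_k$ and $\mu:=F(\la)+(-\la_{\min})^+$. Then
\begin{equation}\label{eqn.coefficient}
F_i(\la)\geq c\,\frac{\mu^2}{\mu^2+\la_i^2}\sum_{j=1}^nF_j(\la)\quad\text{for all}\ i.
\end{equation}
\end{lemma}

\begin{proof}
\textit{Case 1. $\ell=k-1$.}
Write $q_j:=\s_j/\s_{j-1}$, in any number of variables.
For $j\geq2$, $\la\in\Gamma_j$ and a fixed $i$, put
\[
\alpha:=q_{j-1}(\la|i)>0,\qquad E:=\alpha^2-\frac{\s_j(\la|i)}{\s_{j-2}(\la|i)}.
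\]
Then $\alpha+\la_i=\s_{j-1}(\la)/\s_{j-2}(\la|i)>0$ and
\[
q_j(\la)=\alpha-\frac E{\alpha+\la_i},\qquad \partial_iq_j(\la)=\frac E{(\alpha+\la_i)^2}.
\]
Apply the identity $\sum_p\la_p^2\partial_p\s_s=\s_1\s_s-(s+1)\s_{s+1}$ to $\la|i$
with $s=j-1$ and $s=j-2$. This gives
\begin{equation}\label{eqn.E}
jE=\alpha^2+\sum_{p\neq i}\la_p^2\,\partial_pq_{j-1}(\la|i).
\end{equation}
Since $\partial_pq_1=1$, induction on $j$ shows that $\partial_iq_j>0$ and $jE\geq\alpha^2$.
In particular $\partial_iq_j\geq1/j$ whenever $\la_i\leq0$, and this is also true for $j=1$.

Now take $j=k$ and suppose $\la_i>0$.
Insert the last bound, for $q_{k-1}$, into \eqref{eqn.E}.
As $\alpha\geq q_k=F$, we get $k^2E\geq F^2+((-\la_{\min})^+)^2\geq\mu^2/2$. Hence
\[
\frac1{\partial_iq_k}\leq\frac{2\alpha^2+2\la_i^2}E\leq2k+\frac{4k^2\la_i^2}{\mu^2}.
\]
Thus $\partial_iq_k\geq\mu^2/(4k^2(\mu^2+\la_i^2))$ for either sign of $\la_i$. Finally,
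\[
\sum_i\partial_iq_k=(n-k+1)-(n-k+2)\frac{\s_k\s_{k-2}}{\s_{k-1}^2}\leq n.
\]

\textit{Case 2. $\ell=k-2$.}
We add one variable, as in \cite{QY26}.
For $t>0$ we have $(\la,t)\in\Gamma_k\subset\R^{n+1}$ and
\[
q_k(\la,t)-t=\frac{\s_{k-2}(\la)}{\s_{k-1}(\la)+t\s_{k-2}(\la)}\big(F(\la)^2-t^2\big).
\]
At $t=F(\la)$, therefore, $q_k(\la,t)=F(\la)$,
and $(\partial_iq_k(\la,t))_{i\leq n}$ is a positive multiple of $(F_i(\la))_{i\leq n}$.
So \eqref{eqn.coefficient} follows from Case 1 in dimension $n+1$.
\end{proof}

It is convenient to normalize the operator.
For any symmetric matrix $H$ and any $t>0$, let $G(H,t)$ be the unique real number $s$ such that
\[
H-sI\in\Gamma_k,\qquad F(H-sI)=t.
\]

\begin{property}\label{prop.G}
The function $G$ has the following properties.
\begin{enumerate}[(1)]
\item It is concave in $(H,t)$, nondecreasing in $H$, and invariant under orthogonal conjugation of $H$.
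Moreover $G(H+sI,t)=G(H,t)+s$.
\item If $H\in\Gamma_k$, then $G(H,F(H))=0$ and $G(H,t)\leq C(F(H)-t)^+$.
\item It is of class $C^1$. In an orthonormal eigenbasis of $H$,
\[
D_HG(H,t)=\operatorname{diag}(a_1,\dots,a_n),\qquad a_i=\frac{F_i(\la)}{\sum_jF_j(\la)},
\]
where $\la$ is the eigenvalue vector of $H-G(H,t)I$, so that $F(\la)=t$.
\end{enumerate}
\end{property}

Indeed, the hypograph of $G$ is the convex set $\{(H,t,s):H-sI\in\Gamma_k,\ F(H-sI)\geq t>0\}$, which gives (1).
Part (2) follows from \eqref{eqn.standard}, and (3) from the implicit function theorem.

The next two lemmas measure the gain from a rank-one term.
In their proofs, $\la$ and $a_i$ refer to the current matrix of a path, as in (3),
and $\mu$ is associated with $\la$ as in Lemma \ref{lem.coefficient}.

\begin{lemma}\label{lem.rank-one}
Let $H\in\Gamma_k$, $t:=F(H)\geq1$, $|e|=1$ and $\tau>0$. Then
\[
G(H+\tau e\otimes e,t)\geq\frac{c\tau}{\big(1+(H(e,e)+\tau)^+\big)^2}.
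\]
\end{lemma}

\begin{proof}
Along the path $H+se\otimes e$, $0\leq s\leq\tau$, we have $G\geq0$.
Hence $\sum_i\la_ie_i^2\leq H(e,e)+\tau$, where $e_i$ are the components of $e$ in the eigenbasis.
Since $\la_i\geq-\mu$, both $\mu$ and $|\la_i|$ are at most $2\mu+\la_i$.
By \eqref{eqn.coefficient}, Jensen's inequality and $\mu\geq1$,
\[
\frac{dG}{ds}=\sum_ia_ie_i^2\geq c\sum_i\frac{\mu^2e_i^2}{(2\mu+\la_i)^2}
\geq\frac{c\mu^2}{(2\mu+\sum_i\la_ie_i^2)^2}\geq\frac c{\big(2+(H(e,e)+\tau)^+\big)^2}.
\]
Integrate in $s$.
\end{proof}

\begin{lemma}[Stability under shear]\label{lem.shear}
There is $c_0=c_0(n)\in(0,1/4)$ with the following property.
Let $H\in\Gamma_k$, $t:=F(H)\geq1$ and $|e|=1$.
Suppose that $\Lambda\geq1$, $H\leq\Lambda I$ and $0<\tau\leq\Lambda$.
If $T\xi:=\xi+(\gamma\cdot\xi)e$ with $|\gamma|\leq c_0\tau\Lambda^{-3/2}$, then
\[
G(T^{\top}HT+\tau e\otimes e,t)\geq c\tau\Lambda^{-2}.
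\]
\end{lemma}

\begin{proof}
Note that $|\gamma|\leq1/4$. For $0\leq s\leq1$ define
\[
T_s\xi:=\xi+s(\gamma\cdot\xi)e,\qquad
v_s:=e-\frac{(1-s)\gamma}{1+\gamma_e},\qquad
H_s:=T_s^\top(H+s\tau v_0\otimes v_0)T_s.
\]
Then $T_s^\top v_0=v_s$ and $|v_s-e|\leq2|\gamma|$.
In particular $H_0=H$ and $H_1=T^\top HT+\tau e\otimes e$.
With $\gamma_s:=\gamma/(1+s\gamma_e)$ we have $\partial_sT_s\xi=(\gamma_s\cdot\xi)T_se$, so
\[
\partial_sH_s(\xi,\xi)=\tau(v_s\cdot\xi)^2+2(\gamma_s\cdot\xi)H_s(e,\xi).
\]

Put $\Phi(s):=G(H_s,t)$ and consider any $s$ with $|\Phi(s)|\leq1$.
The eigenvalues of $H_s$ are $\kappa_i=\la_i+\Phi(s)$.
Since $\operatorname{tr}H>0$ and $t\leq\Lambda F(I)$, we have $|\kappa_i|+|\la_i|+\mu\leq C\Lambda$.
By \eqref{eqn.standard} and $\mu\geq t\geq1$,
\[
\sum_ia_i|\kappa_i|\leq\sum_ia_i\la_i+2\mu+1\leq C\mu,\qquad \sum_ia_i\kappa_i^2\leq C\Lambda\mu.
\]
By \eqref{eqn.coefficient}, the number $X:=(\sum_ia_i(v_s)_i^2)^{1/2}$
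satisfies $X^2\geq c\mu^2\Lambda^{-2}\geq c\mu\Lambda^{-2}$.
Writing $e=v_s+(e-v_s)$ and using the Cauchy--Schwarz inequality, we find
\begin{align*}
\Phi'(s)&=\tau X^2+2\sum_ia_i\kappa_i(\gamma_s)_ie_i
\geq\tau X^2-C|\gamma|(\Lambda\mu)^{1/2}X-C|\gamma|^2\mu\\
&\geq\big(\tau-C|\gamma|\Lambda^{3/2}-C|\gamma|^2\Lambda^2\big)X^2
\geq\frac\tau2X^2\geq c\tau\Lambda^{-2}
\end{align*}
if $c_0$ is small.
As $\Phi(0)=0$, it follows that $\Phi(1)\geq\min\{1,c\tau\Lambda^{-2}\}$.
This proves the lemma, since $\tau\Lambda^{-2}\leq1$.
\end{proof}

Chen's gradient estimate \cite{C15} involves $Df$, so we need the following substitute.

\begin{lemma}[Gradient estimate]\label{lem.gradient}
If $u\in C^2(B_2)$ is $k$-convex and $1\leq F(D^2u)\leq f_1$, then
\[
\sup_{B_1}|Du|\leq C(\osc_{B_2}u+f_1).
\]
\end{lemma}

\begin{proof}
Fix $x_0\in B_1$, put $m:=\osc_{B_2}u$, and let $\tau\geq3m$. Consider
\[
u(x)-u(y)-\tau\big(|x-y|-\tfrac12|x-y|^2\big)-4m|y-x_0|^2
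\quad\text{for}\ |y-x_0|\leq\tfrac12,\ |x-y|\leq\tfrac12.
\]
A positive maximum can only occur at an interior point with $x\neq y$.
At such a point let $e:=(x-y)/|x-y|$ and $R:=I-2e\otimes e$.
The second derivatives in the directions $(e,0)$ and $(\xi,R\xi)$ give
\[
u_{ee}(x)\leq-\tau,\qquad D^2u(x)+4\tau e\otimes e\leq RD^2u(y)R+8mI.
\]
Apply $G(\cdot,F(D^2u(x)))$ to the second inequality.
Lemma \ref{lem.rank-one} and Property \ref{prop.G} yield $c\tau\leq Cf_1+8m$.
Hence the function is nonpositive when $\tau$ is a large multiple of $m+f_1$.
Taking $y=x_0$ gives $|Du(x_0)|\leq\tau$.
\end{proof}

The last lemma is used only for Corollary \ref{cor.regularity}.

\begin{lemma}[Classical solvability, {\cite[Theorem 1.1]{Tru95}}]\label{lem.solvability}
Let $B$ be a ball, let $f\in C^\infty(\overline B)$ be positive, and let $g\in C^\infty(\partial B)$.
Then $F(D^2u)=f$ has a $k$-convex solution $u\in C^3(\overline B)$ with $u=g$ on $\partial B$.
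\end{lemma}

\section{Proofs of the theorems}\label{sec.proof}

In Subsections \ref{subsec.barrier}--\ref{subsec.main}, $u$ and $f$ are as in Theorem \ref{thm.main}.
Replacing $u$, $f$ and $K$ by $4u(x/2)$, $f(x/2,p/2)$ and $2K$, we may assume that $u\in C^3(\overline{B_1})$.
Let $A\geq2$ be a large constant, to be fixed in terms of $n$.
The constants $c,C$ never depend on $A$.

\subsection{A barrier adapted to the modulus}\label{subsec.barrier}

Set $K_1:=4K(1+N)$ and, for $0<r\leq1$,
\[
\rho(r):=A\left(\int_0^r\frac{\omega(t)}t\,dt+K_1r+\frac rK\log\frac1r\right),
\qquad P(r):=\int_r^1\frac{dt}{\rho(t)}.
\]
By \eqref{eqn.modulus}, the first integral lies between $\omega(r)$ and $\frac43\omega(r)$. Therefore
\begin{equation}\label{eqn.rho}
\rho\geq A\omega,\qquad \rho(r)\geq r,\qquad \tfrac34\rho\leq r\rho'\leq\rho.
\end{equation}
So $\rho(r)/r$ is nonincreasing and $\rho(r)/r^{3/4}$ is nondecreasing. The latter implies
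\begin{equation}\label{eqn.rho-integrals}
\int_0^r\rho\leq\tfrac47r\rho(r),\qquad P(r)\leq\frac{4r^{3/4}}{\rho(r)}.
\end{equation}

We also have $P(0+)=\infty$.
To see this, write $J(s):=\omega(t)/t$ with $s=\log(1/t)$.
Then $J$ is nondecreasing, $\int^\infty ds/J=\infty$ by \eqref{eqn.Osgood},
and we must show that $\int^\infty ds/(J+s)=\infty$.
This is clear if $J(s)\geq s$ for all large $s$.
Otherwise $J(s_0)<s_0$ for arbitrarily large $s_0$,
and each interval $[s_0/2,s_0]$ contributes at least $1/4$.

For $b\in\R$ write $M:=\exp b$ and $m(t):=\min\{M,1/\rho(t)\}$, and define
\[
\psi(r,b):=\int_0^r\big(2m(t)-m(t)^2\rho(t)\big)\,dt,\qquad \Theta(b):=\psi(1,b).
\]
Then
\begin{equation}\label{eqn.psi-first}
\psi_r=\max_{0\leq s\leq M}\big(2s-s^2\rho(r)\big)=\frac{1-\big((1-M\rho(r))^+\big)^2}{\rho(r)},
\qquad \psi_b=2M\int_0^r(1-M\rho)^+.
\end{equation}
Both expressions are $C^1$ for $r>0$, because $\rho$ is $C^1$ and strictly increasing.
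Hence $\psi$ is $C^2$ for $r>0$.
It is concave in $r$, and $\psi/r$ extends continuously to $r=0$ with the value $2M$.
Since $P(0+)=\infty$, the function $\Theta$ is an increasing $C^2$ diffeomorphism of $\R$ onto $(0,\infty)$.

Given a parameter $h\geq3K$, define for $z\in B_1$
\begin{gather*}
\eta(z):=1-|z|^2,\qquad \vp(z):=h-2K\log\eta(z),\\
b(z):=\Theta^{-1}(\vp(z)),\qquad \Psi(r,z):=\psi(r,b(z)).
\end{gather*}
Since $3\leq\Theta(b(z))\leq2M$, we have $M=M(z)>1$.
Let $r_M\in(0,1)$ be defined by $M\rho(r_M)=1$. Then
\begin{equation}\label{eqn.Psi}
\Psi(r,z)=\begin{cases}2Mr-M^2\int_0^r\rho,&r\leq r_M,\\ \vp(z)-P(r),&r\geq r_M.\end{cases}
\end{equation}
By \eqref{eqn.rho-integrals}, for all $b>0$,
\begin{equation}\label{eqn.Theta}
\Theta'=2M\int_0^{r_M}(1-M\rho)\geq\tfrac67Mr_M,\qquad
\Theta''=2M\int_0^{r_M}(1-2M\rho)\geq-\tfrac27Mr_M\geq-\tfrac13\Theta'.
\end{equation}

We only need estimates where $\Psi\leq2K$.

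\begin{lemma}\label{lem.size}
Let $z\in B_1$ and $r\in(0,1]$ satisfy $\Psi(r,z)\leq2K$. Put
\[
d:=\frac K{\eta(z)}\geq1,\qquad m:=m(r),\qquad \tau:=\tfrac37m^2\rho(r)\leq m,\qquad w:=D_z\Psi(r,z).
\]
If $A$ is large, the following hold at $(r,z)$.
\begin{enumerate}[(1)]
\item $r<\eta/4$ and $d^2\rho(r)\leq d^2/m\leq2/A$.
\item $r\big(\|D^2\vp\|+N|w|\big)\leq3\rho(r)/A$.
\item If $r\leq r_M$, then $r|Db|\leq5d\rho(r)$, and $M(y)\leq2M(z)$ whenever $|y-z|\leq r$.
\item $\Psi/r-\Psi_r\geq\tau$ and $|w|\leq10dm\rho(r)\leq\tau/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\bar r:=\max\{r,r_M\}$, so that $m=1/\rho(\bar r)$, and let $s:=\log(1/\bar r)$.
Since $\Psi(r_M,z)\leq2r_M/\rho(r_M)\leq2$, we have $\Psi(\bar r,z)\leq2K$.
By \eqref{eqn.Psi} and the definition of $\rho$,
\[
K(1-2\log\eta)\leq\vp-2K\leq P(\bar r)\leq\frac KA\log\Big(1+\frac s{KK_1}\Big).
\]
It follows that
\begin{equation}\label{eqn.s}
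s\geq AKK_1\eta^{-2}\geq4Ad^2.
\end{equation}
Thus $r\leq\bar r^{3/4}\leq\exp(-3Ad^2)\leq1/(3Ad^2)<\eta/4$.
As $P(\bar r)\geq1$, \eqref{eqn.rho-integrals} gives $\rho(r)\leq\rho(\bar r)\leq4\bar r^{3/4}\leq2/(Ad^2)$.

(2) We have $|D\vp|\leq4d$ and $\|D^2\vp\|\leq12K\eta^{-2}$.
Also $w=(\psi_b/\Theta')D\vp$ and $0<\psi_b\leq\Theta'$, so $|w|\leq4d$.
On the other hand, $\rho(r)/r\geq As/K\geq4AK(1+N)\eta^{-2}$ by \eqref{eqn.s}.

(3) By \eqref{eqn.Theta}, $\Theta'\geq\frac67r_M/\rho(r_M)\geq\frac67r/\rho(r)$.
Since $Db=D\vp/\Theta'$, the first claim follows.
Next, $\Theta''\geq-\Theta'/3$ implies
\[
\Theta(b+\log2)-\Theta(b)\geq\tfrac12\Theta'(b)\geq\tfrac37Mr.
\]
On $\overline{B_r(z)}$ we have $\eta\geq\eta(z)/2$, and so $\vp(y)-\vp(z)\leq8dr$.
Here $m=M$, so (1) gives $8d\leq\frac37M$ for large $A$. Hence $b(y)\leq b(z)+\log2$.

(4) By \eqref{eqn.psi-first}, $\psi_r(t,b)\geq2m-m^2\rho(t)$ for all $t$, with equality at $t=r$.
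Averaging over $(0,r)$ and using \eqref{eqn.rho-integrals}, we get $\Psi/r-\Psi_r\geq\tau$.
If $r>r_M$, then $m\rho(r)=1$ and $|w|\leq4d$.
If $r\leq r_M$, then $|w|=\psi_b|Db|\leq2Mr|Db|\leq10dm\rho(r)$.
Finally, $dm\rho(r)=\frac73\tau d/m\leq C\tau/A$.
\end{proof}

The next lemma shows that a suitable dilation of $r$ removes all terms quadratic in $Db$.

\begin{lemma}\label{lem.dilation}
In the setting of Lemma \ref{lem.size}, let $g:=Db(z)$ if $r\leq r_M$, and $g:=0$ if $r>r_M$.
For $\zeta\in\R^n$ and $\beta:=g\cdot\zeta$,
\[
Q:=2\beta\,(w\cdot\zeta-r\Psi_r\beta)-\frac{d^2}{ds^2}\Big|_{s=0}\Psi(r-sr\beta,z+s\zeta)
\geq-\|D^2\vp\|\,|\zeta|^2.
\]
\end{lemma}

\begin{proof}
If $r>r_M$, then $Q=-\vp_{\zeta\zeta}$ by \eqref{eqn.Psi}.
Let $r\leq r_M$. Then $w\cdot\zeta=\psi_b\beta$, and the second derivative in $Q$ equals
\[
(r^2\psi_{rr}-2r\psi_{rb}+\psi_{bb})\beta^2+\psi_bb_{\zeta\zeta}.
\]
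Differentiating $\Theta(b)=\vp$ twice and using \eqref{eqn.Theta},
we have $b_{\zeta\zeta}\leq\vp_{\zeta\zeta}/\Theta'+\beta^2/3$.
As $0<\psi_b\leq\Theta'$,
\[
Q\geq\big(\tfrac53\psi_b-\psi_{bb}-2r\psi_r+2r\psi_{rb}-r^2\psi_{rr}\big)\beta^2-\|D^2\vp\|\,|\zeta|^2.
\]
Put $\kappa:=M\rho(r)\leq1$ and $\bar\kappa:=\frac Mr\int_0^r\rho$.
By \eqref{eqn.Psi} and \eqref{eqn.rho},
\begin{gather*}
\psi_b=Mr(2-2\bar\kappa),\qquad \psi_{bb}=Mr(2-4\bar\kappa),\\
r\psi_r=Mr(2-\kappa),\qquad r\psi_{rb}=Mr(2-2\kappa),\qquad -r^2\psi_{rr}\geq\tfrac34Mr\kappa.
\end{gather*}
So the coefficient of $\beta^2$ is at least $Mr(\frac43-\frac54\kappa+\frac23\bar\kappa)>0$.
\end{proof}

\subsection{The three-point function}

For $x\in\R^n$, $e\in\mathbb S^{n-1}$ and $r_+,r_-\geq0$, write
\[
r:=r_++r_-,\qquad y_\pm:=x\pm r_\pm e,\qquad z:=x+(r_+-r_-)e.
\]
Let $\mathcal X$ be the set of all $(x,e,r_+,r_-)$ with $z\in B_1$ and $r\leq\eta(z)/4$.
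The segment $[y_-,y_+]$ has length $r$ and contains $x$ and $z$, so it lies in $B_1$.
On $\mathcal X$ define
\[
S_\pm:=\frac{u(y_\pm)-u(x)}{r_\pm}=\pm\int_0^1u_e(x\pm sr_\pm e)\,ds,\qquad
S:=S_++S_-,\qquad Z_h:=\frac{S-\Psi(r,z)}r.
\]
The integral formula defines $S_\pm$ also for $r_\pm=0$.
It shows that $S\leq2K$, and that $Z_h$ extends continuously to $r=0$ with
\begin{equation}\label{eqn.Z0}
Z_h(x,e,0,0)=\tfrac12u_{ee}(x)-2M(x).
\end{equation}

Our goal is to prove
\begin{equation}\label{eqn.goal}
Z_{3K}<0\quad\text{on}\ \mathcal X.
\end{equation}
Suppose that this fails.
By concavity $\Psi(r,z)/r\geq\Psi(1,z)=\vp(z)$, so $Z_h\leq\sup_{B_1}\|D^2u\|-\vp(z)$.
Hence the subset of $[3K,\infty)\times\mathcal X$ on which $Z_h\geq0$ is compact and nonempty.
Fix the largest $h$ occurring in it.
Then $Z_h\leq0$ on $\mathcal X$, with equality at some point $(x,e,r_+,r_-)$, which we call the \emph{contact point}.

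\begin{lemma}\label{lem.interior}
At the contact point, $r_+>0$, $r_->0$, $\Psi(r,z)\leq2K$ and $r<\eta(z)/4$.
\end{lemma}

\begin{proof}
If $r=0$, then $u_{ee}(x)=4M(x)$.
At $(x,e,t/2,t/2)$ with $t$ small, Taylor's formula for $u\in C^3$ gives $S=2Mt+o(t^2)$.
But $\Psi(t,x)\leq2Mt-M^2t^2/2$ by \eqref{eqn.Psi} and \eqref{eqn.rho}, which contradicts $Z_h\leq0$.
So $r>0$. Since $\Psi=S\leq2K$, Lemma \ref{lem.size} applies, and $r<\eta(z)/4$.

Suppose $r_+=0$. Increasing $r_+$ gives $\frac12u_{ee}(x)\leq\Psi_r+w_e$.
Along $s\mapsto(x+se,e,0,r+s)$ the point $z=y_-$ is fixed, and
\[
S=u_e(x+se)+\frac{u(y_-)-u(x+se)}{r+s}.
\]
Differentiating $S-\Psi$ at $s=0$ gives $u_{ee}(x)=\Psi/r+\Psi_r$.
Thus $\Psi/r-\Psi_r\leq2|w|$, contrary to Lemma \ref{lem.size}(4).
The case $r_-=0$ follows from the symmetry $(e,r_+,r_-)\mapsto(-e,r_-,r_+)$.
\end{proof}

\subsection{The second variation}

All quantities are now evaluated at the contact point.
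We keep the notation of Lemmas \ref{lem.size} and \ref{lem.dilation}, and put
\[
\theta_\pm:=\frac{r_\mp}r,\qquad \delta:=\frac{r_+r_-}r=\theta_\pm r_\pm\leq\frac r4,\qquad
R:=I-2e\otimes e,\qquad H_\pm:=RD^2u(y_\pm)R.
\]

\begin{lemma}\label{lem.variation}
If $A$ is large, then
\begin{equation}\label{eqn.gradients}
\theta_+Du(y_+)+\theta_-Du(y_-)-Du(x)=\delta w,
\end{equation}
and there are maps $T_\pm\xi=\xi+(\gamma_\pm\cdot\xi)e$ such that
\begin{equation}\label{eqn.matrix}
\sum_\pm\theta_\pm\big(T_\pm^\top H_\pm T_\pm+\tau e\otimes e\big)\leq D^2u(x)+\frac CA\rho(r)I.
\end{equation}
Here $|\gamma_\pm|\leq Cd\rho(r)$, and $\gamma_\pm=0$ if $r>r_M$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.interior}, $S-\Psi$ has an interior maximum, equal to zero, in the variables $(x,e,r_+,r_-)$.
Let $v_\pm:=D_xS_\pm=(Du(y_\pm)-Du(x))/r_\pm$.
The first derivatives in $x$, $r_\pm$ and $e$ give
\begin{equation}\label{eqn.first}
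v_++v_-=w,\qquad \partial_{r_\pm}S_\pm=\Psi_r\pm w_e,\qquad
Du(y_+)-Du(y_-)-(r_+-r_-)w\in\R e.
\end{equation}
Multiplying the first identity by $\delta$ proves \eqref{eqn.gradients}.
Since $\pm u_e(y_\pm)=\partial_{r_\pm}(r_\pm S_\pm)$, the second gives
$u_e(y_+)-u_e(y_-)=\Psi+r\Psi_r+(r_+-r_-)w_e$. With the third, this yields
\[
r_+v_+-r_-v_-=(\Psi+r\Psi_r)e+(r_+-r_-)w.
\]
Solving for $v_\pm$, we obtain
\begin{equation}\label{eqn.v}
v_\pm=\pm\Big(\frac\Psi r+\Psi_r\Big)e+\frac{r_\pm}rw.
\end{equation}

Fix $\xi\in\R^n$.
By Lemma \ref{lem.size}, $r|g|\leq5d\rho(r)\leq1/2$. So we may define
\[
\beta:=\frac{g\cdot(\xi-4\xi_ee)}{1+(r_+-r_-)g_e},\qquad \zeta:=\xi-4\xi_ee-(r_+-r_-)\beta e.
\]
Then $\beta$ is linear in $\xi$, and
\[
\beta=g\cdot\zeta,\qquad r|\beta|\leq6r|g||\xi|\leq Cd\rho(r)|\xi|,\qquad |\zeta|\leq6|\xi|.
\]
Define $\gamma_\pm$ by $\gamma_\pm\cdot\xi=\pm r_\pm\beta$.
Keep $e$ fixed, and move $(x,r_+,r_-)$ along the straight line with velocity
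\[
\dot x=\xi,\qquad \dot r_\pm=\mp2\xi_e-r_\pm\beta.
\]
Then $r$, $z$ and $y_\pm$ also have constant velocities, namely
\[
\dot r=-r\beta,\qquad \dot z=\zeta,\qquad \dot y_\pm=RT_\pm\xi.
\]
Put $\tau_0:=\Psi/r-\Psi_r$. By \eqref{eqn.first} and \eqref{eqn.v},
\[
\dot S_\pm=v_\pm\cdot\xi+(\Psi_r\pm w_e)\dot r_\pm
=(\pm\tau_0-2w_e)\xi_e+r_\pm\Big(\frac{w\cdot\xi}r-\Psi_r\beta\mp w_e\beta\Big).
\]
Consequently
\begin{align*}
\theta_+\dot S_+-\theta_-\dot S_-&=\big(\tau_0-2(\theta_+-\theta_-)w_e\big)\xi_e-2\delta w_e\beta,\\
\dot S_++\dot S_-&=w\cdot\zeta-r\Psi_r\beta.
\end{align*}
The term $w\cdot\xi$ has cancelled in the first line; this is the reason for the choice of $z$.

Differentiating $r_\pm S_\pm=u(y_\pm)-u(x)$ twice gives
\[
r_\pm\ddot S_\pm=H_\pm(T_\pm\xi,T_\pm\xi)-u_{\xi\xi}(x)-2\dot r_\pm\dot S_\pm.
\]
Multiply by $\theta_\pm$ and add, noting that $-2\theta_\pm\dot r_\pm=\pm4\theta_\pm\xi_e+2\delta\beta$.
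With $Q$ as in Lemma \ref{lem.dilation}, we arrive at
\begin{align*}
0\geq\delta(\ddot S-\ddot\Psi)
={}&\sum_\pm\theta_\pm H_\pm(T_\pm\xi,T_\pm\xi)-u_{\xi\xi}(x)\\
&+\big(4\tau_0-8(\theta_+-\theta_-)w_e\big)\xi_e^2-8\delta w_e\beta\xi_e+\delta Q.
\end{align*}
We estimate the last three terms by Lemma \ref{lem.size}.
The coefficient of $\xi_e^2$ is at least $3\tau$.
Since $|w|^2/\tau\leq Cd^2\rho(r)$,
\[
8\delta|w_e\beta\xi_e|\leq\tau\xi_e^2+\frac{|w|^2}\tau r^2\beta^2
\leq\tau\xi_e^2+Cd^4\rho(r)^3|\xi|^2\leq\tau\xi_e^2+\frac CA\rho(r)|\xi|^2.
\]
Finally, Lemma \ref{lem.dilation} gives $\delta Q\geq-9r\|D^2\vp\||\xi|^2\geq-\frac CA\rho(r)|\xi|^2$.
As $\xi$ is arbitrary, \eqref{eqn.matrix} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}\label{subsec.main}

We continue at the contact point. Put
\[
t_\pm:=F(H_\pm)=f(y_\pm,Du(y_\pm))\geq1,\qquad \widehat H_\pm:=T_\pm^\top H_\pm T_\pm+\tau e\otimes e.
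\]
We claim that, for large $A$,
\begin{equation}\label{eqn.gain}
G(\widehat H_\pm,t_\pm)\geq c\rho(r).
\end{equation}
Recall that $\tau=\frac37m^2\rho(r)\leq m$, and that $m\geq1$ and $\rho(r)\leq1$ by Lemma \ref{lem.size}(1).

\textit{Case 1. $r>r_M$.}
Here $T_\pm=I$, $\Psi_r=m$, and $\Psi=\vp(z)-P(r)$ nearby.
Varying $r_\pm$ alone gives $\partial_{r_\pm}^2S_\pm\leq\Psi_{rr}+\vp_{ee}\leq\|D^2\vp\|$.
By \eqref{eqn.first} and Lemma \ref{lem.size},
\[
H_\pm(e,e)=u_{ee}(y_\pm)=\partial_{r_\pm}^2(r_\pm S_\pm)\leq2m+2|w|+r\|D^2\vp\|\leq3m.
\]
Lemma \ref{lem.rank-one} now gives $G(\widehat H_\pm,t_\pm)\geq c\tau/m^2$, which is \eqref{eqn.gain}.

\textit{Case 2. $r\leq r_M$.}
Here $m=M=M(z)$.
From $Z_h\leq0$, \eqref{eqn.Z0} and Lemma \ref{lem.size}(3), we get $H_\pm\leq4M(y_\pm)I\leq8MI$.
Since $d^2\leq2M/A$,
\[
|\gamma_\pm|\leq CA^{-1/2}M^{1/2}\rho(r)\leq c_0\tau(8M)^{-3/2}
\]
for large $A$. Lemma \ref{lem.shear} with $\Lambda=8M$ gives \eqref{eqn.gain}.

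Let $\bar t:=\theta_+t_++\theta_-t_-$.
By \eqref{eqn.gradients}, the hypotheses on $f$, and Lemma \ref{lem.size}(2),
\[
F(D^2u(x))\leq\sum_\pm\theta_\pm f(x,Du(y_\pm))+N\delta|w|
\leq\bar t+\omega(r)+Nr|w|\leq\bar t+\frac4A\rho(r).
\]
Combining this with \eqref{eqn.gain}, \eqref{eqn.matrix} and Property \ref{prop.G}, we obtain
\[
c\rho(r)\leq G\Big(\sum_\pm\theta_\pm\widehat H_\pm,\bar t\Big)
\leq G(D^2u(x),\bar t)+\frac CA\rho(r)\leq\frac CA\rho(r).
\]
This is impossible once $A=A(n)$ is fixed large enough. Hence \eqref{eqn.goal} holds.

Now take $h=3K$ and $M=M(0)$. By \eqref{eqn.Z0}, $D^2u(0)\leq4MI$.
Since $\Delta u>0$, this gives $|D^2u(0)|\leq CM$.
As $r_M\leq\rho(r_M)=1/M$, \eqref{eqn.Psi} yields
\[
P(1/M)\leq P(r_M)\leq\vp(0)=3K.
\]
The function $P$ depends only on $n,\omega,N,K$, and $P(0+)=\infty$. This proves \eqref{eqn.estimate}.
If $\omega(t)=Lt$, then
\[
P(1/M)=\frac KA\log\Big(1+\frac{\log M}{K(L+K_1)}\Big).
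\]
Thus $\log M\leq\exp(3A)K(L+K_1)$, which proves \eqref{eqn.explicit}.
Finally, \eqref{eqn.osc} follows from \eqref{eqn.estimate} and Lemma \ref{lem.gradient}.
\qed

\subsection{Proof of Theorem \ref{thm.sharp}}

We adapt the one-dimensional examples of Ji--Liang \cite{JL26}.
For $s>0$ we have $F(1/s,1,\dots,1)=\chi(s)$, where
\[
\chi(s):=\left(\frac{\binom{n-1}{k-1}+s\binom{n-1}k}{\binom{n-1}{\ell-1}+s\binom{n-1}\ell}\right)^{\frac1{k-\ell}}.
\]
Because $\ell\geq1$, this function is smooth and positive on $[0,2]$.
Fix $\Lambda\geq2$ and $\nu>0$, depending only on $n$,
such that $\Lambda\chi\geq1$ and $\Lambda\nu|\chi'|\leq1$ on $[0,2]$.

For $0<\ve\leq1/2$, let $s_\ve$ be a mollification of $\frac32\ve+\min\{1,\nu\omega(|t|)\}$
that differs from this function by at most $\ve/2$.
By \eqref{eqn.modulus}, $\omega$ is increasing and subadditive, so $s_\ve$ has modulus $\nu\omega$.
Define $U$ by $U''=1/s_\ve$ and $U(0)=U'(0)=0$, and set
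\[
u(x):=\Lambda\Big(U(x_1)+\tfrac12\sum_{i\geq2}x_i^2\Big).
\]
This function is smooth and convex.
The right-hand side $f:=F(D^2u)=\Lambda\chi(s_\ve(x_1))$ has modulus $\omega$ and satisfies $1\leq f\leq C$.
Moreover, in $B_1$,
\[
u_{11}(0)\geq\frac1\ve,\qquad |Du|\leq\Lambda\Big(2+\int_0^1\frac{dt}{\ve+\nu\omega(t)}\Big).
\]
Letting $\ve\to0$ proves (1).
If $\omega(t)=Lt$, the integral is at most $1+\log(1/\ve)/(\nu L)$.
For $K\geq\max\{6\Lambda,2\Lambda/\nu\}$, the choice $\ve:=\exp(-\nu KL/(2\Lambda))$
gives $|Du|\leq K$ and proves (2).
\qed

\subsection{Proof of Corollary \ref{cor.regularity}}

We use only the following property of a viscosity solution $u$.
If $v\in C^2$ is $k$-convex, then $F(D^2v)\geq f$ at local maxima of $u-v$,
and $F(D^2v)\leq f$ at local minima.

Fix a ball $B\Subset B_1$.
The mollifications $f_j$ of $f$ satisfy $f_j\geq1$ and have modulus $\omega$ on $\overline B$.
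By Lemma \ref{lem.solvability}, there are $k$-convex solutions of $F(D^2u_j)=f_j$ in $B$
whose boundary values converge uniformly to those of $u$.
Given $\ve\in(0,1)$, we have $(1-\ve)f_j<f<(1+\ve)f_j$ for large $j$.
Then the maximum of $u-(1-\ve)u_j$ and the minimum of $u-(1+\ve)u_j$ are attained on $\partial B$.
Hence $u_j\to u$ uniformly in $B$.

Let $B'\Subset B$.
By \eqref{eqn.osc}, after translation and scaling,
the matrices $D^2u_j(x)$, $x\in B'$, lie in a fixed compact set $\mathcal K\subset\Gamma_k$.
On $\mathcal K$, the operator $F$ agrees with the concave, uniformly elliptic operator
$H\mapsto\min_{H'\in\mathcal K}\operatorname{tr}(DF(H')H)$.
The $f_j$ are bounded in $C^{3/4}$ by \eqref{eqn.modulus}.
The Evans--Krylov--Caffarelli estimate \cite[Theorems 6.6 and 8.1]{CC95}
therefore bounds $u_j$ in $C^{2,\alpha}_{\rm loc}(B')$ for some $\alpha>0$.
Thus $u\in C^2(B_1)$, and $u$ is a classical $k$-convex solution.

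If $f$ is Lipschitz, the difference quotients of $u$ locally solve uniformly elliptic linear equations
with equicontinuous coefficients and uniformly bounded right-hand sides.
The interior $W^{2,p}$ estimate \cite[Theorem 9.11]{GT01} gives $u\in W^{3,p}_{\rm loc}(B_1)$.
\qed

\section{Extension to a class of Hessian equations}

\begin{proposition}\label{prop.general}
Let $\Gamma\subset\R^n$ be an open symmetric convex cone with $\Gamma_n\subset\Gamma\subset\Gamma_1$.
Let $F\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)$ be symmetric, concave and homogeneous of degree one,
with $F>0$ and $F_i>0$ in $\Gamma$, and $F=0$ on $\partial\Gamma$.
Suppose that, for some $c_*>0$ and all $\la\in\Gamma$ and $1\leq i\leq n$,
\begin{equation}\label{eqn.general}
F_i(\la)\geq c_*\frac{\mu^2}{\mu^2+\la_i^2}\sum_{j=1}^nF_j(\la),
\qquad\text{where}\ \mu=F(\la)+(-\la_{\min})^+.
\end{equation}
Then Theorem \ref{thm.main} holds for solutions of $F(D^2u)=f(x,Du)$ with $D^2u\in\Gamma$,
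with constants that depend also on $c_*$ and $F(I)$.
\end{proposition}

\begin{remark}
Condition \eqref{eqn.general} implies the two coefficient conditions of \cite[Proposition 4.1]{LW26c},
which concerns $f\equiv1$.
We thus ask more of the operator and less of the right-hand side.
An example other than the quotients is $F=(\sum_i\la_i^{-q})^{-1/q}$ on $\Gamma_n$ with $0<q<1$.
There $\mu\leq\la_{\min}$ and $F_i/\sum_jF_j\geq\frac1n(\la_{\min}/\la_i)^{1+q}$.
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop.general}]
The structural hypotheses give \eqref{eqn.standard} and Property \ref{prop.G},
and $\Gamma\subset\Gamma_1$ gives positivity of the trace.
Apart from these facts, Lemmas \ref{lem.rank-one}--\ref{lem.gradient} use only \eqref{eqn.coefficient},
which is now the assumption \eqref{eqn.general}.
Subsections \ref{subsec.barrier}--\ref{subsec.main} use no further property of the operator,
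so they apply with $\Gamma$ in place of $\Gamma_k$.
\end{proof}

\end{document}
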